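\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\f}{\mathbf f}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\title{The optimal Muckenhoupt class in gradient estimates\\ for parabolic equations of $p$-Laplace type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove weighted gradient estimates for quasilinear parabolic equations on Reifenberg flat domains, for every $1<p<\infty$, all $q>s_*$ and all weights in $A_{q/s_*}$. Here $s_*<p$ does not depend on the dimension, and the estimates have no scaling deficit. For the $p$-Laplacian with a small BMO coefficient, $s_*$ is the root of an explicit equation, and for $p\ne2$ neither the range of $q$ nor the Muckenhoupt index can be enlarged. This disproves the conjecture of Adimurthi and Byun that the optimal class is $A_{q/(p-1)}$ and gives its correct form. We also answer their question whether the Muckenhoupt condition may be restricted to a smaller family of cylinders.
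\end{abstract}

\tableofcontents

\section{Introduction}

We study weighted Calder\'on--Zygmund estimates for the scalar problem
\begin{equation}\label{main}
\begin{cases}
u_t-\dv\A(x,t,\nabla u)=\dv(|\f|^{p-2}\f)&\text{in }\Om_T=\Om\times(-T,T),\\
u=0&\text{on }\partial_p\Om_T,
\end{cases}
\end{equation}
where $\A$ behaves like $|\xi|^{p-2}\xi$ and $\Om\subset\R^n$, $n\ge2$, is a bounded, possibly non-smooth domain.

For $p>\frac{2n}{n+2}$ and $q\ge p$, the implication $\f\in L^q\Rightarrow\nabla u\in L^q$ is due to Acerbi and Mingione \cite{AM}; for global versions see \cite{Bo,BOR}. Byun and Ryu \cite{BR} allowed weights $w\in A_{q/p}$ when $q>p$. Following the elliptic result \cite{AP}, Adimurthi and Byun \cite{AB} included the natural exponent:
\begin{equation}\label{old}
\iint_{\Om_T}|\nabla u|^qw\le C\Big(1+\iint_{\Om_T}|\f|^qw\Big)^{\vartheta_0}
\qquad\text{for } q\ge p>\tfrac{2n}{n+2},\quad w\in A_{q/p}.
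\end{equation}
Weighted estimates beyond the duality pairing were later obtained for certain systems with $p=2$ in \cite{BBS}, and for special weights built from maximal functions in \cite{ABK}. For $p\le\frac{2n}{n+2}$, Chen, Nguyen and Zhao \cite{CNZ} proved unweighted estimates in $C^2$ domains when $q>n(2-p)/2$; see \cite{BDGL} for recent local results in this range.

It was conjectured in \cite{AB} that the optimal hypotheses are $q>p-1$ and $w\in A_{q/(p-1)}$. The elliptic model of this conjecture has since been disproved by Schikorra \cite{Sch}, who built on work of Colombo and Tione \cite{CT}. \emph{Our first result is the estimate}
\[
\|\nabla u\|_{L^q_w(\Om_T)}\le C\|\f\|_{L^q_w(\Om_T)}
\qquad\text{for }1<p<\infty,\quad q>s_*,\quad w\in A_{q/s_*},
\]
\emph{with $s_*<p$, and with the optimal $s_*$ for the $p$-Laplacian.} The Muckenhoupt condition is taken over all cylinders, as in \eqref{old}, and \cite{AB} asks whether fewer cylinders suffice. \emph{Our second result is that, for an estimate of the form \eqref{old}, the flat cylinders suffice if $p>2$ and the long ones if $p<2$, while the standard parabolic cylinders do not.}

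There are two main steps. The first is a truncation inequality that is sharp in the exponent. It rests on an obstacle problem (partial balayage), used in place of a Calder\'on--Zygmund decomposition. This idea is due to Ouyang, Spector and Stockdale \cite{OSS}. We use a vector-valued parabolic version and repeat it along a chain of levels, with the intrinsic diffusivity at each level. For $p=2$ the resulting integrand is of Burkholder type. The stationary inequality in that case is closely related to the recent computation of the norm of the Beurling--Ahlfors transform \cite{Ag}, and we claim no novelty for it.

The second step has no elliptic counterpart. If $1<s<n(2-p)/2$, the solution $c(-t/|x|^p)^{1/(2-p)}$ has an unbounded gradient in $L^s_{\rm loc}$. Hence the usual comparison in a single intrinsic cylinder breaks down, even for some $p>\frac{2n}{n+2}$. We go far into the past and truncate the initial value and the lateral flux \emph{without changing the right-hand side}. The error is controlled by $L^1$ contraction, in which the right-hand side cancels.

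Sections \ref{s2} and \ref{s3} contain the assumptions and the statements. The truncation is constructed in Section \ref{s4}. Comparison estimates and covering arguments occupy Sections \ref{s5} and \ref{s6}. The estimates are proved in Section \ref{s7}, and the counterexamples are given in Section \ref{s8}.

\section{Preliminaries}\label{s2}

Throughout, $1<p<\infty$ and $m:=\max\{1,p-1\}$. We write $Q_r=(-r,r)^n$, $Q_r^+=Q_r\cap\{x_n>0\}$ and $T_k(z)=\max\{-k,\min\{z,k\}\}$. A constant is \emph{structural} if it depends only on $n,p,\La_0,\La_1$ and the exponents in the statement at hand.

\subsection{Assumptions on the nonlinear structure and on $\Om$}

The field $\A:\R^{n+1}\times\R^n\to\R^n$ is a Carath\'eodory function with $\A(x,t,0)=0$ and
\begin{equation}\label{str}
\begin{aligned}
(\A(x,t,\xi)-\A(x,t,\eta))\cdot(\xi-\eta)&\ge\La_0(|\xi|^2+|\eta|^2)^{\frac{p-2}2}|\xi-\eta|^2,\\
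|\A(x,t,\xi)-\A(x,t,\eta)|&\le\La_1(|\xi|^2+|\eta|^2)^{\frac{p-2}2}|\xi-\eta|.
\end{aligned}
\end{equation}
The \emph{model case} is $\A=a(x,t)|\xi|^{p-2}\xi$. For a ball $B\subset\R^n$ define the \emph{frozen field} $\Ab(t,\xi)=\fint_B\A(x,t,\xi)\,dx$, which again satisfies \eqref{str}. Put
\[
\Theta_B(x,t)=\sup_{\xi\neq0}|\xi|^{1-p}|\A(x,t,\xi)-\Ab(t,\xi)|\le2\La_1 .
\]

\begin{definition}
Let $0<\gamma\le1/8$. The pair $(\A,\Om)$ is $(\gamma,S_0)$-vanishing if:
\begin{itemize}
\item[(i)] $\fint_{B\times I}\Theta_B\le\gamma$ for all balls $B$ of radius at most $S_0$ and all intervals $I$ with $|I|\le2S_0^2$;
\item[(ii)] for all $x_0\in\partial\Om$ and $r\le S_0$ there are orthonormal coordinates centred at $x_0$ in which
\[
B_r\cap\{x_n>\gamma r\}\subset B_r\cap\Om\subset\{x_n>-\gamma r\}.
\]
\end{itemize}
\end{definition}

By subdivision, (i) holds for all bounded intervals. Therefore the substitution
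\begin{equation}\label{scale}
u\mapsto(\la r)^{-1}u(x_0+rx,\,t_0+\la^{2-p}r^2t),\qquad
\f\mapsto\la^{-1}\f(x_0+rx,\,t_0+\la^{2-p}r^2t)
\end{equation}
gives a $(\gamma,S_0/r)$-vanishing problem with the same $\La_0,\La_1$, for all $\la,r>0$.

\subsection{Muckenhoupt weights and maximal functions}

A cylinder $B_\rho\times I$, or a box $(x+Q_\rho)\times I$, is \emph{flat} if $|I|\le\rho^2$, \emph{long} if $|I|\ge\rho^2$, and \emph{standard} if $|I|=\rho^2$. For a family $\mathcal F$ of cylinders, $\M_{\mathcal F}$ is the uncentred maximal operator, and $w\in A_r(\mathcal F)$ means
\[
[w]_r:=\sup_{P\in\mathcal F}\Big(\fint_Pw\Big)\Big(\fint_Pw^{-\frac1{r-1}}\Big)^{r-1}<\infty,
\]
with the usual change for $r=1$. For the family of all cylinders we write $A_r$ and $\M$. This is the class used in \cite{AB}.

\begin{lemma}\label{weights}
Let $\mathcal F$ consist of all cylinders, of the flat ones, or of the long ones. Let $r>1$ and $w\in A_r(\mathcal F)$. There are $r_1\in(1,r)$ and $C,\nu>0$, depending on $n,r,[w]_r$, such that $\M_{\mathcal F}$ has norm at most $C$ on $L^a_w$ for $r_1\le a\le r$, and
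\[
w(S)\le C(|S|/|P|)^\nu w(P)
\]
for measurable subsets $S$ of boxes $P$ of the corresponding shape. The constants can be chosen to work for all the weights $\min\{w,j\}$ as well.
\end{lemma}

\begin{proof}
In the flat case, $w$ is an $A_r$ weight for standard cylinders. By differentiation, $w(\cdot,t)\in A_r(\R^n)$ uniformly for a.e.\ $t$. All the assertions are classical for these two one-parameter conditions. The operator $\M_{\mathcal F}$ is dominated by the standard parabolic maximal operator composed with the spatial one, which gives the first claim.

For the second, let $\ve=|S|/|P|$ and cut $P$ in space into boxes comparable to standard ones. Apply the parabolic $A_\infty$ inequality in the boxes where $S$ has density at most $\sqrt\ve$. The other boxes fill at most a fraction $\sqrt\ve$ of each time slice of $P$, and there we apply the spatial $A_\infty$ inequality.

The long case is the same with $x$ and $t$ interchanged. Finally, every cylinder is flat or long.
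\end{proof}

\subsection{Weak solutions}

We use two kinds of domains. Either $D=\Om$ and $\Sigma=\partial\Om$, or $D=D_r$, where $D_r=Q_r$ with $\Sigma=\emptyset$ or $D_r=Q_r^+$ with $\Sigma=\partial D_r\cap\{x_n=0\}$. Let $V$ consist of the functions in $W^{1,p}(D)\cap L^2(D)$ that vanish on $\Sigma$; for $D=\Om$ this means $W_0^{1,p}\cap L^2$.

Let $I=(t_0,t_1)$, $v_0\in L^2(D)$, $G\in L^{p'}(D\times I)$ and $g\in L^{p'}((\partial D\setminus\Sigma)\times I)$. By monotone operator theory \cite[Chapter 2]{Lio}, there is a unique $v\in C(\bar I;L^2)\cap L^p(I;V)$ with
\begin{equation}\label{P}
v(t_0)=v_0,\qquad
\langle v_t,\psi\rangle+\int_D(\A(x,t,\nabla v)+G)\cdot\nabla\psi=\int_{\partial D\setminus\Sigma}g\psi\quad(\psi\in V).
\end{equation}
We call $(v_0,g,G)$ the data of $v$. In particular, this defines the weak solution of \eqref{main} for $\f\in L^p(\Om_T)$. We extend $u$ and $\f$ by zero outside $\Om_T$, so that the equation holds in $\Om\times(-\infty,T)$.

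For two solutions $v_1,v_2$ put $z=v_1-v_2$ and $\D=(\A(x,t,\nabla v_1)-\A(x,t,\nabla v_2))\cdot\nabla z$. By \eqref{str},
\begin{equation}\label{mono}
|\nabla z|\le\theta|\nabla v_1|+C_\theta\D^{1/p}\qquad(0<\theta<1).
\end{equation}

\begin{lemma}\label{L1}
Let $v_1,v_2$ solve \eqref{P} on $(t_0,0)$, $t_0\le-1$, with the same $G$ and with boundary data $g_1,g_2$. Put $\ve=\|z(t_0)\|_1+\|g_1-g_2\|_1$. Then
\[
\sup_t\|z(t)\|_1\le\ve,\qquad\iint_{\{|z|<k\}}\D\le k\ve\quad(k>0),
\]
and
\begin{equation}\label{meas}
|\{|\nabla z|>\tfrac12\}\cap(D\times(-1,0))|\le\ve+2\theta\|\nabla v_1\|_{L^1(D\times(-1,0))}+C_\theta|D|^{1/p'}\ve^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{BG}, test the difference of the equations with $T_k(z)$. This gives the second bound. Dividing by $k$ and letting $k\to0$ gives the first. For \eqref{meas}, discard $\{|z|\ge1\}$ and integrate \eqref{mono} over the rest.
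\end{proof}

We shall use the following consequence of the Lipschitz truncation of Kinnunen and Lewis \cite{KL} once. It is the fixed-level inequality in \cite[Section 6]{AB}. The lower bound on $p$ assumed there plays no part in its derivation; the truncation is constructed for all $p>1$ in \cite{DSSV}.

\begin{lemma}\label{KL}
Let $u$ solve \eqref{main}, with $(\A,\Om)$ being $(\gamma,S_0)$-vanishing. Let $m<\sigma<p$ and $H=\M((|\nabla u|+|\f|)^\sigma)^{1/\sigma}$. Then, for all $\la>0$,
\[
\iint_{\{H\le\la\}}|\nabla u|^p\le C\iint_{\{H\le\la\}}|\f|^p+C\la\iint_{\{H>\la\}}H^{p-1},
\]
where $C$ depends on the structure and on $\diam\Om/S_0$.
\end{lemma}

\section{Main Results}\label{s3}

Put $q_2=1$. For $p\ne2$, let $q_p$ be the root $s\in(m,p)$ of
\begin{equation}\label{qp}
\Big(\frac s{p-s}\Big)^p=\Big(\frac{s-1}{s-p+1}\Big)^{p-2}.
\end{equation}
It exists and is unique, since on $(m,p)$ the left side increases to $\infty$ and the right side decreases from $\infty$. For example, $q_4=2+2/\sqrt3$.

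In the model case we set $s_*=q_p$. For general $\A$, $s_*=s_*(p,\La_0,\La_1)\in[m,p)$ is the number given by Lemma \ref{cones}.

\begin{theorem}\label{T1}
Let $1<p<\infty$, $s_*<q<\infty$ and $w\in A_{q/s_*}$. There is $\gamma>0$, depending only on $n,p,q,\La_0,\La_1$ and $[w]_{q/s_*}$, with the following property. If $(\A,\Om)$ is $(\gamma,S_0)$-vanishing and $\f\in L^p(\Om_T)$, then the weak solution of \eqref{main} satisfies
\[
\iint_{\Om_T}|\nabla u|^qw\le C\iint_{\Om_T}|\f|^qw .
\]
The constant $C$ depends on the same quantities and on $\diam\Om/S_0$, but not on $T$.
\end{theorem}

The next theorem shows that the result is optimal for the $p$-Laplacian.

\begin{theorem}\label{T2}
Let $p\ne2$, $\A=|\xi|^{p-2}\xi$, $q>m$ and $r\ge1$, and let $\Om$ be any bounded domain. If $q\le q_p$ or $r>q/q_p$, then there are $w\in A_r$ and bounded data $\f_j$ whose solutions $u_j$ satisfy
\begin{equation}\label{fail}
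\iint_{\Om_T}|\f_j|^qw\to0,\qquad\iint_{\Om_T}|\nabla u_j|^qw\to\infty .
\end{equation}
If $q\le q_p$, one can take $w=1$.
\end{theorem}

Since $q_p>p-1$, the conjectured class $A_{q/(p-1)}$ is too large whenever $p\neq2$. For general $\A$ we do not claim that our $s_*$ is optimal.

\begin{theorem}\label{T3}
Let $p\ne2$.
\begin{itemize}
\item[(i)] Let $\mathcal F$ be the family of flat cylinders if $p>2$, and of long cylinders if $p<2$. Then Theorem \ref{T1} holds for $w\in A_{q/s_*}(\mathcal F)$, with $1+|\f|^q$ in place of $|\f|^q$.
\item[(ii)] Let $\A=|\xi|^{p-2}\xi$ and $q>\max\{m,n(2-p)/2\}$, which includes the range in \eqref{old}. Then \eqref{fail} occurs for a weight that is $A_1$ with respect to standard cylinders.
\end{itemize}
\end{theorem}

\section{Truncation via an obstacle problem}\label{s4}

For $Z=(E,J)\in\R^n\times\R^n$ put
\[
[Z]=|E|+|J|^{\frac1{p-1}},\qquad\pi(Z)=E\cdot J .
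\]
A \emph{cone} is a set invariant under $(E,J)\mapsto(\la E,\la^{p-1}J)$ for all $\la>0$.

In this section integrals are over $\mathbb T\times(t_0,t_1)$, where $\mathbb T$ is a flat rectangular torus and the interval is bounded. An integrable field $Z=(E,J)$ is a \emph{flux pair} if $E=\nabla z$ and $z_t=\dv J$ in $\mathbb T\times(-\infty,t_1)$ for some integrable $z$, where $z$ and $J$ are extended by zero for $t<t_0$. For a flux pair in $L^2$,
\begin{equation}\label{energy}
\iint\pi(Z)=-\tfrac12\|z(t_1)\|_2^2\le0 .
\end{equation}

\subsection{Truncation at one level}

\begin{lemma}\label{sweep}
Let $Z=(E,J)\in L^2$ be a flux pair and let $\kappa,\tau>0$. There is a flux pair $Z'=(E',J')\in L^2$ such that $\phi=\kappa E-J$ and $\phi'=\kappa E'-J'$ satisfy
\[
|\phi'|\le\tau,\qquad|\phi'|=\tau\ \text{ a.e.\ on }\{Z'\ne Z\},\qquad\iint|\phi'|\le\iint|\phi| .
\]
\end{lemma}

\begin{proof}
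Let the vector field $U_\ve$ solve
\[
\partial_tU_\ve-\kappa\Delta U_\ve+\mu_\ve=\phi,\qquad
\mu_\ve=\frac{\tau U_\ve}{\sqrt{\ve^2+|U_\ve|^2}},\qquad U_\ve(t_0)=0 .
\]
Since $|\mu_\ve|\le\tau$, both $\partial_tU_\ve$ and $\nabla^2U_\ve$ are bounded in $L^2$. Testing with $\mu_\ve$ gives $\iint|\mu_\ve|^2\le\iint\phi\cdot\mu_\ve$. Along a subsequence, $U_\ve\to U$ a.e.\ and $\mu_\ve\rightharpoonup\mu$ in $L^2$. Hence
\[
U_t-\kappa\Delta U+\mu=\phi,\qquad|\mu|\le\tau,\qquad|\mu|=\tau\text{ on }O:=\{U\ne0\},\qquad\iint|\mu|^2\le\iint\phi\cdot\mu .
\]
Almost everywhere outside $O$, the derivatives $U_t$, $\nabla U$ and $\nabla^2U$ vanish, so $\mu=\phi$ there. The last inequality therefore gives $\tau|O|\le\iint_O|\phi|$. Now put
\[
z'=z+\dv U,\qquad E'=\nabla z',\qquad J'=J+U_t+\kappa(\nabla\dv U-\Delta U).
\]
Then $z'_t=\dv J'$, $\phi'=\mu$, and $Z'=Z$ a.e.\ outside $O$.
\end{proof}

\subsection{A family of integrands}

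Fix $s\in(m,p)$ and $b>0$. For $N>0$ define
\begin{gather*}
c_N=\frac{N^{s-p}}{p-s},\qquad\alpha_N=\frac{bN^{s-p+1}}{s-p+1},\qquad
\kappa_N=\frac{s-p+1}{b(s-1)}N^{p-2},\qquad\tau_N=b\kappa_NN+N^{p-1},\\
\phi_N(Z)=\kappa_NE-J,\qquad d_N(Z)=\tau_N-|\phi_N(Z)|,\\
\Psi_N(Z)=c_N\pi(Z)+\frac{bN^s}s-\alpha_N|\phi_N(Z)| .
\end{gather*}
Then $\Psi_N(E,J)=N^s\Psi_1(E/N,J/N^{p-1})$ and
\begin{equation}\label{at}
\alpha_N\tau_N=bN^s\Big(\frac1{s-1}+\frac1{s-p+1}\Big)>\frac{bN^s}s .
\end{equation}
For fixed $Z$ and $N$, write $\phi_N=|\phi_N|e$ with $|e|=1$, and put $y=E-bNe$. Then $J+N^{p-1}e=\kappa_Ny+d_Ne$. Differentiation gives, for a.e.\ $N$,
\begin{equation}\label{der}
-\partial_N\Psi_N(Z)=N^{s-p-1}P_N,\qquad
P_N:=(E-bNe)\cdot(J+N^{p-1}e)=\kappa_N|y|^2+d_N\,y\cdot e .
\end{equation}

\begin{lemma}\label{alg}
Fix $Z$ and let $N<N'$.
\begin{itemize}
\item[(i)] If $d_N\ge0=d_{N'}$, then $P_N\ge0$ and $\pi(Z)>0$.
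\item[(ii)] If $d_N<0\le d_{N'}$ and $N'\le(1+\eta)N$ with $\eta$ small, then $P_N\ge-C\eta^2N^p$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the index $N$.

(i) With $\theta=N/N'<1$, the condition $d_{N'}=0$ reads
\begin{equation}\label{corner}
|\theta\kappa E-\theta^{p-1}J|=\tau .
\end{equation}
In particular $Z\ne0$. If $\pi(Z)\le0$, expanding the square shows that the left side is less than $|\kappa E-J|\le\tau$. Hence $\pi(Z)>0$.

Suppose that $P<0$. Then $d>0$, and $\omega=\kappa y+\frac d2e$ satisfies $|\omega|<d/2$. We have
\[
\kappa E=\omega+(b\kappa N-\tfrac d2)e,\qquad J=\omega+(\tfrac d2-N^{p-1})e .
\]
Since $d\le\tau$, this gives $|\kappa E|<\tau$ and $|J|<\tau$. Also $|\kappa E-J|=\tau-d<\tau$. So the convex function $(\theta_1,\theta_2)\mapsto|\theta_1\kappa E-\theta_2J|$ is less than $\tau$ at the four corners of $[0,1]^2$. This contradicts \eqref{corner}.

(ii) Here $|d|\le d_{N'}-d\le C\eta(\kappa|y|+N^{p-1})$. Insert this into \eqref{der} and use Young's inequality.
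\end{proof}

A closed cone $\Gamma$ is \emph{$s$-coercive} if, for some $b>0$, both $\pi$ and $\Psi_1$ are positive on $\Gamma\setminus\{0\}$.

\begin{lemma}\label{cones}
The cone $\{J=|E|^{p-2}E\}$ is $s$-coercive for $q_p<s<p$. There is $s_*(p,\La_0,\La_1)\in[m,p)$ such that the cone $\{E\cdot J\ge\La_0|E|^p,\ |J|\le\La_1|E|^{p-1}\}$ is $s$-coercive for $s_*<s<p$.
\end{lemma}

\begin{proof}
On the second cone, with $b=1$,
\[
\Psi_1\ge\frac{\La_0|E|^p}{p-s}+\frac1s-\frac{|E|}{s-1}-\frac{\La_1|E|^{p-1}}{s-p+1}.
\]
By Young's inequality this is positive for all $E$ when $s$ is close to $p$.

On the first cone put $X=|E|>0$. Then $\Psi_N=\min\{\Psi_N^+,\Psi_N^-\}$, where
\[
\Psi_N^\pm=\frac{N^{s-p}X^p}{p-s}+\frac{bN^s}s\mp\Big(\frac{N^{s-1}X}{s-1}-\frac{bN^{s-p+1}X^{p-1}}{s-p+1}\Big).
\]
Since $\partial_N\Psi_N^\pm=-N^{s-p-1}(X\mp bN)(X^{p-1}\pm N^{p-1})$, the minima in $N$ are attained at $N=X/b$ and $N=X$ respectively. They equal
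\[
N^s\Big(\frac{b^p}{(p-s)(s-p+1)}-\frac b{s(s-1)}\Big)
\quad\text{and}\quad
(p-1)N^s\Big(\frac1{(p-s)(s-1)}-\frac b{s(s-p+1)}\Big).
\]
Both are positive precisely when
\begin{equation}\label{b}
b^{p-1}>\frac{(p-s)(s-p+1)}{s(s-1)},\qquad b<\frac{s(s-p+1)}{(p-s)(s-1)} .
\end{equation}
Such a $b$ exists precisely when the left side of \eqref{qp} exceeds the right side, that is, when $s>q_p$.
\end{proof}

\subsection{The crucial estimate}

\begin{proposition}\label{key}
Let $\Gamma$ be $s$-coercive. There are $c,C>0$ and an open cone $\Gamma'\supset\Gamma\setminus\{0\}$, invariant under simultaneous orthogonal transformations of $E$ and $J$, with the following property. For every flux pair $Z$ with $[Z]\in L^s$ and every $\La>0$,
\begin{equation}\label{keyineq}
\iint_{\{[Z]\le\La\}}\pi(Z)+c\La^{p-s}\iint_{\{[Z]>\La\}}[Z]^s
\le C\La^{p-s}\iint_{\{[Z]>\La,\ Z\notin\Gamma'\}}[Z]^s .
\end{equation}
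\end{proposition}

\begin{proof}
On $\{\pi>0\}$ we have $\Psi_N\to\infty$ locally uniformly as $N\to0$ or $N\to\infty$. So $\inf_N\Psi_N$ is attained and continuous there. By compactness of $\Gamma\cap\{[Z]=1\}$, for small $c'>0$ the open cone
\[
\Gamma'=\{Z:\ \pi(Z)>c'[Z]^p,\ \inf_N\Psi_N(Z)>c'[Z]^s\}
\]
contains $\Gamma\setminus\{0\}$.

It suffices to treat bounded $Z$. Indeed, mollification in space and over past times preserves flux pairs. Since $\Gamma'$ is open, \eqref{keyineq} passes to the limit along a dominated, a.e.\ convergent subsequence whenever $|\{[Z]=\La\}|=0$. The other values of $\La$ follow by continuity from the right.

\emph{Step 1: repeated truncation.} Let $N_0=C_0\La$, with $C_0=C_0(p,s,b)$ so large that
\[
c_{N_0}|\pi(Y)|+\alpha_N|\phi_N(Y)|\le bN^s/s\qquad\text{for }[Y]\le\La,\ N\ge N_0 .
\]
Then
\begin{equation}\label{small}
\Psi_N(Y)\ge c_{N_0}\pi(Y)\qquad\text{for }[Y]\le\La,\ N\ge N_0 .
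\end{equation}
Let $N_j=(1+\eta)^jN_0$ for $0\le j\le k$, where $N_k>\max\{N_0,\sup[Z]\}$ stays fixed as $\eta\to0$. We abbreviate the index $N_j$ to $j$.

Put $Z_{k+1}=Z$. For $j=k,\dots,0$, obtain $Z_j$ from $Z_{j+1}$ by Lemma \ref{sweep} with $(\kappa_j,\tau_j)$. Thus $d_j(Z_j)\ge0$, with equality a.e.\ on $\{Z_j\neq Z_{j+1}\}$. Define
\[
S=c_k\pi(Z)+\sum_{j=1}^k(c_{j-1}-c_j)\pi(Z_j)+\sum_{j=0}^k\alpha_j\big(|\phi_j(Z_j)|-|\phi_j(Z_{j+1})|\big).
\]
Since $c_j$ is decreasing, \eqref{energy} and Lemma \ref{sweep} give $\iint S\le0$. Summation by parts gives
\[
S=c_0\pi(Z_0)+\sum_{j=0}^k\big(\Psi_j(Z_{j+1})-\Psi_j(Z_j)\big).
\]

\emph{Step 2: only the first change matters.} Fix a point, and let $j_1>\dots>j_l$ be the indices with $Z_j\ne Z_{j+1}$ there. If there are none, then
\begin{equation}\label{none}
S=c_0\pi(Z),\qquad d_0(Z)\ge0 .
\end{equation}
Otherwise, with $Y_i=Z_{j_i}$,
\[
S=\Psi_{j_1}(Z)+\sum_{i=1}^{l-1}\big(\Psi_{j_{i+1}}(Y_i)-\Psi_{j_i}(Y_i)\big)+\big(c_0\pi(Y_l)-\Psi_{j_l}(Y_l)\big).
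\]
We have $d_{j_i}(Y_i)=0$, and $d_j(Y_i)\ge0$ for $j_{i+1}<j\le j_i$. Let $N_{j_{i+1}}<N<N_{j_i}$. If $d_N(Y_i)\ge0$, apply Lemma \ref{alg}(i) with $N'=N_{j_i}$. If not, apply Lemma \ref{alg}(ii) with $N'$ the next level above $N$. In both cases $P_N\ge-C\eta^2N^p$. By \eqref{der}, the sum over $i$ is at least $-C\eta^2N_k^s$.

By \eqref{at}, the last bracket is at least $(c_0-c_{j_l})\pi(Y_l)$. This vanishes if $j_l=0$. If $j_l>0$, then $d_0(Y_l)\ge0$, and it is positive by Lemma \ref{alg}(i). Thus
\begin{equation}\label{some}
S\ge\Psi_{j_1}(Z)-C\eta^2N_k^s,\qquad\text{and either }j_1=k\text{ or }d_{j_1+1}(Z)\ge0 .
\end{equation}

\emph{Step 3: pointwise bounds.} Put $S'=S+C\eta^2N_k^s$.
\begin{itemize}
\item If $[Z]\le\La$, then $S'\ge c_0\pi(Z)$ by \eqref{small}, \eqref{none} and \eqref{some}.
\item If $[Z]>\La$ and $Z\in\Gamma'$, then $S'\ge c'\min\{c_0[Z]^p,[Z]^s\}\ge c[Z]^s$.
\item In all cases $S'\ge-C[Z]^s$.
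\end{itemize}
To see the last bound, let $N=N_0$ in case \eqref{none} and $N=N_{j_1}$ in case \eqref{some}. Young's inequality gives $bN^s/s-\alpha_N|\phi_N|\ge-C[Z]^s$, so we need only $c_N\pi(Z)\ge-C[Z]^s$. This is clear if $N\ge[Z]$. If $N<[Z]$, then $d_{N'}(Z)\ge0$ for some $N'\in[N,2N]$. Hence $\pi(Z)\ge-|\phi_{N'}|^2/(4\kappa_{N'})\ge-CN^p$, which suffices.

Integrate the three bounds, let $\eta\to0$, and divide by $c_0=(C_0\La)^{s-p}/(p-s)$.
\end{proof}

\section{Comparison estimates}\label{s5}

In the next two lemmas, \eqref{P} is posed for a frozen field $\Ab(t,\xi)$ on $D=D_r$, with $7<r<8$.

\subsection{Stability below the natural exponent}

\begin{lemma}\label{stab}
Let $s_*<s<p$ and $M,\ve>0$. There is $\delta>0$, depending on these and on the structure, with the following property. Let $v$ and $h$ have data $(v_0,g,G)$ and $(v_0,g,0)$. If $|I|+\|\nabla h\|_p\le M$ and $\iint|G|^{s/(p-1)}\le\delta$, then $\|\nabla v-\nabla h\|_s\le\ve$.
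\end{lemma}

\begin{proof}
In the model case $\Ab=\bar a(t)|\xi|^{p-2}\xi$, and the bi-Lipschitz change of time $t\mapsto\int^t\bar a$ reduces us to $\bar a=1$. So in either case the graph of $\Ab$ lies in an $s$-coercive cone $\Gamma$ from Lemma \ref{cones}. Put
\[
Z=(E,J)=\big(\nabla v-\nabla h,\ \Ab(t,\nabla v)-\Ab(t,\nabla h)+G\big).
\]
The function $v-h$ has zero initial value, vanishes on $\Sigma$, and has zero flux through the other faces. Reflecting it oddly across $\Sigma$ and evenly across the other faces turns $Z$ into a flux pair on a torus. Hence \eqref{keyineq} holds on $D\times I$.

If $\max\{|\nabla h|,|G|^{1/(p-1)}\}\le\eta[Z]$ with $\eta\le 1$, then $|J-\Ab(t,E)|\le C\eta^{\min\{1,p-1\}}[Z]^{p-1}$. For a small structural $\eta$ this forces $Z\in\Gamma'\cup\{0\}$. Since $\pi(Z)=\D+E\cdot G$, we obtain for $\La\ge1$
\[
\iint_{\{[Z]\le\La\}}\D+c\iint_{\{[Z]>\La\}}|E|^s\le C\omega(\La)+C\La^{p-s}\delta+\La\|G\|_1,
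\qquad\omega(\La):=\La^{p-s}\iint_{\{|\nabla h|>\eta\La\}}|\nabla h|^s .
\]
Now $\sum_{j\ge1}\omega(2^j)\le CM^p$. So for each $k$ there is $\La\in\{2,\dots,2^k\}$ with $\omega(\La)\le CM^p/k$. Taking $k$ large and then $\delta$ small makes the right side as small as we wish. On $\{[Z]\le\La\}$ we conclude by \eqref{mono} with $v_1=h$.
\end{proof}

\subsection{Interior and boundary Lipschitz regularity}

\begin{lemma}\label{lip}
For $A\ge1$ there are $L_0,K_0$, depending on $A$ and the structure, with the following property. Let $h$ solve \eqref{P} on $(t_0,0)$ with $G=0$ and $t_0\le-L_0$. Suppose that
\begin{equation}\label{growth}
|h(t_0)|\le A|t_0|,\qquad\int_{-\ell}^0\int_{D_7}|h|^m\le A\ell^{m+1}\quad(1\le\ell\le|t_0|).
\end{equation}
Then $|\nabla h|\le K_0$ in $D_1\times(-1,0)$.
\end{lemma}

\begin{proof}
\emph{Step 1: local bounds for $h$.} Let $0<\delta\le1$, $5\le\rho\le7$ and $1\le\ell\le|t_0|$. We claim that
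\begin{equation}\label{DG}
\sup_{D_{\rho-\delta}\times(-\ell',0)}|h|\le2k_0+C\Big(\delta^{-n-p}\int_{-\ell}^0\int_{D_\rho}|h|^p\Big)^{1/2}
\end{equation}
in each of the following situations:
\begin{itemize}
\item[(a)] $\ell'=\ell=|t_0|$ and $k_0=A|t_0|$;
\item[(b)] $\ell'=(1-\delta/2)\ell$, $k_0=1$, and either $p\ge2$ or $|h|^{2-p}\le2\ell$ in $D_\rho\times(-\ell,0)$.
\end{itemize}
This is De Giorgi's iteration. For $k\ge k_0$ put $h_i=(\pm h-k(2-2^{-i}))_+$, extended by zero across $\Sigma$. For the usual cutoffs $\zeta$ between shrinking cylinders,
\[
\sup_t\int h_{i+1}^2\zeta^p+\iint|\nabla(h_{i+1}\zeta)|^p\le C\iint\big(h_{i+1}^p|\nabla\zeta|^p+h_{i+1}^2|\zeta_t|\big).
\]
In (a) we take $\zeta_t=0$. In (b) we have $|\zeta_t|\le C2^i/(\delta\ell)$ and $h_{i+1}^2\le C^{i+1}\ell h_i^p$. So the right side is at most $C^{i+1}\delta^{-p}Y_i$, where $Y_i$ is the integral of $h_i^p$ over the $i$th cylinder. The parabolic embedding into $L^{p(n+2)/n}$ and H\"older's inequality give
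\[
Y_{i+1}\le C^{i+1}(\delta^{n+p}k^2)^{-\frac p{n+2}}Y_i^{1+\frac p{n+2}} .
\]
Thus $Y_i\to0$ if $Y_0\le c\delta^{n+p}k^2$, and \eqref{DG} follows.

By (a), $h$ is bounded in $D_{13/2}\times(t_0,0)$. For $\rho\le13/2$, insert $|h|^p\le|h|^m\sup|h|^{p-m}$ into \eqref{DG} on intermediate cylinders. Since $p-m<2$, Young's inequality and the standard absorption lemma give
\begin{equation}\label{DG2}
|h|\le Ck_0+C(\delta^{-n-p}\ell^{m+1})^{\frac1{m+2-p}} .
\end{equation}
In situation (a) this holds in $D_{\rho-\delta}\times(t_0,0)$. With $k_0=1$ it holds in $D_{\rho-\delta}\times(-\ell/2,0)$, provided $\ell\ge2$ and either $p\ge2$ or $|h|^{2-p}\le\ell$ in $D_\rho\times(-\ell,0)$.

\emph{Step 2: $|h|\le M$ in $D_5\times(-4,0)$, with $M$ independent of $t_0$.} For $p\ge2$ take $\ell=8$ in \eqref{DG2}. For $p<2$ write $|t_0|=2^i\ell_0$ with $1\le\ell_0<2$, and put
\[
\ell_j=2^j\ell_0,\qquad M_j=\sup_{D_{6-1/j}\times(-\ell_j,0)}|h| .
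\]
By \eqref{DG2}, $M_i\le C\ell_i^{2/(3-p)}$, and for $2\le j\le i$,
\[
M_j^{2-p}\le\ell_j\quad\Longrightarrow\quad M_{j-1}\le Cj^C\ell_j^{2/(3-p)} .
\]
Because $p>1$, we have $2(2-p)/(3-p)<1$. So there is $j_0\ge2$, depending only on $A$ and the structure, such that downward induction gives $M_j^{2-p}\le\ell_j$ for $j_0\le j\le i$. Take $L_0=2^{j_0}$ and $j=j_0$.

\emph{Step 3: interior gradient bound.} If $|h|\le M\rho$ in $B_\rho(x)\times(t-\rho^2,t)\subset D\times I$, then $|\nabla h|\le C(M)$ in the cylinder of half the size. This is classical for all $p>1$ (see \cite[Chapter VIII]{DiB} and \cite{Lie}). We recall the argument to show that no regularity in $t$ is needed.

Let $\rho=1$. By the usual regularisation of $\Ab$ and of the boundary values, we may assume that $h$ is smooth. Put $W=\max\{1,|\nabla h|\}$. Differentiate the equation in $x_k$, test with $h_{x_k}W^\alpha\zeta^2$ for $\alpha\ge0$, and sum over $k$:
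\begin{equation}\label{cac}
\sup_t\int W^{\alpha+2}\zeta^2+\iint_{\{W>1\}}W^{\alpha+p-2}|\nabla^2h|^2\zeta^2
\le C(\alpha+2)^2\iint\big(W^{\alpha+p}|\nabla\zeta|^2+W^{\alpha+2}\zeta|\zeta_t|\big).
\end{equation}
Let $\beta=\alpha+p$. Integrate $(W^\beta-1)\zeta^2\nabla h\cdot\nabla h$ by parts, and use $|h|\le M$, Young's inequality and \eqref{cac}. Since $\alpha+2\le\beta+1$, this gives
\[
\iint W^{\beta+2}\zeta^2\le C(M,\beta)\iint W^{\beta+1}(\zeta^2+|\nabla\zeta|^2+\zeta|\zeta_t|).
\]
Taking for $\zeta$ the $(\beta+2)$th power of a cutoff bounds $W$ locally in every $L^{\beta+2}$. Moser's iteration of \eqref{cac}, started from a large $\alpha$, then bounds $W$. This proves the lemma when $\Sigma=\emptyset$.

\emph{Step 4: the boundary.} Fix $x_0\in\Sigma\cap Q_3$ and $t_1\in(-3,0]$, and let $\varrho=|x-x_0+e_n|$. In $\{x_n>0,\ \varrho<2\}\times(t_1-1,t_1)$ consider
\[
\psi=M'(1-e^{-\mu(\varrho-1)})+M(t_1-t).
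\]
By \eqref{str}, $\dv\Ab(t,\nabla\psi)\le(C-c\mu)|\nabla\psi|^{p-1}$. Taking $\mu$ and then $M'$ large makes $\psi$ a supersolution that dominates $h$ on the parabolic boundary. So $h\le\psi$, and likewise $-h\le\psi$. Therefore $|h|\le Cx_n$ in $D_3\times(-3,0)$. Now apply Step 3 with $\rho=x_n$.
\end{proof}

\subsection{Approximation estimate}

From now on $R=100n$, and solutions are translated in time so that they are defined for all $t<0$.

\begin{lemma}\label{local}
Let $s_*<s<p$. There is a structural $K\ge1$ such that for every $\ve>0$ there are $\gamma,\delta\in(0,1/8)$ and $L\ge1$, depending on $\ve$ and the structure, with the following property. If $(\A,\Om)$ is $(\gamma,R)$-vanishing and
\[
\fint_{B_R\times(-\ell,0)}(|\nabla u|+|\f|/\delta)^s\le1\qquad(1\le\ell\le L),
\]
then $|\{|\nabla u|>K\}\cap(Q_1\times(-1,0))|\le\ve$.
\end{lemma}

\begin{proof}
We may assume that $Q_8$ meets $\Om$. If $Q_8\subset\Om$, let $D_r=Q_r$. Otherwise take $x_0\in Q_8\cap\partial\Om$ and use the flatness of $\Om$ in $B_{90n}(x_0)$. Move the origin to $x_0+90n\gamma e_n$ and apply \eqref{scale} with $\la=1$ and $r=10\sqrt n$. The old $Q_1$ lies in the new one, and
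\[
Q_8^+\subset Q_8\cap\Om\subset\{x_n>-\beta\},\qquad\beta=18\sqrt n\,\gamma .
\]
In this case let $D_r=Q_r^+$. In both cases, after renaming $L$,
\begin{equation}\label{hyp}
\int_{-\ell}^0\int_{Q_8}(|\nabla u|+|\f|/\delta)^s\le C\ell\qquad(1\le\ell\le L).
\end{equation}
Freeze $\A$ on the ball circumscribed about $Q_8$, and fix $\sigma\in(s_*,s)$. Below, $C$ is structural.

\emph{Step 1: the coefficients and the boundary become a right-hand side.} Let $J=\A(x,t,\nabla u)+|\f|^{p-2}\f$. In the interior case fix $\psi\in C_c^\infty(Q_1)$ with $\int\psi=1$, and put $\tilde u=u-\int u(\cdot,0)\psi$ and $\tilde J=J$. In the boundary case put $\chi=\min\{x_n/\beta,1\}$ and
\[
\tilde u=\chi u,\qquad\tilde J=\chi J+\frac{e_n}\beta\int_{\min\{x_n,\beta\}}^\beta J_n(x',y,t)\,dy .
\]
In both cases $\tilde u_t=\dv\tilde J$ in $D_8$, $\tilde u=0$ on $\Sigma$, and $\tilde J\in L^{p'}$. In the strip $0<x_n<\beta$ we have $|u|\le\int_{-\beta}^\beta|\partial_nu|\,dy$. Jensen's inequality therefore gives
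\begin{equation}\label{hyp2}
\int_{-\ell}^0\int_{D_8}\big(|\nabla\tilde u|^s+|\tilde J|^{\frac s{p-1}}\big)\le C\ell\qquad(1\le\ell\le L).
\end{equation}
Put $G=\tilde J-\Ab(t,\nabla\tilde u)$. Outside the strip, $|G|\le\Theta_B|\nabla u|^{p-1}+|\f|^{p-1}$. H\"older's inequality, applied inside and outside the strip, gives
\begin{equation}\label{Gsmall}
\int_{-L}^0\int_{D_8}|G|^{\frac\sigma{p-1}}\le CL(\gamma^{1-\sigma/s}+\delta^\sigma).
\end{equation}
Let $c(t)=\int\tilde u(\cdot,t)\psi$ in the interior case and $c(t)=0$ in the boundary case. The equation and \eqref{hyp2} give $|c(t)|\le C\ell$ on $[-\ell,0]$. By Poincar\'e's inequality,
\begin{equation}\label{um}
\|\tilde u(t)-c(t)\|_s\le C\|\nabla\tilde u(t)\|_s,\qquad\int_{-\ell}^0\int_{D_8}|\tilde u|^m\le C\ell^{m+1}.
\end{equation}

\emph{Step 2: truncation of the data.} Choose $t_0\in(-L,-L/2)$ with $\|\nabla\tilde u(t_0)\|_s\le C$. For a.e.\ $r\in(7,8)$, the function $\tilde u$ solves \eqref{P} for $\Ab$ in $D_r\times(t_0,0)$ with data $(\tilde u(t_0),g,G)$, where $g\in L^{p'}$ is the outer normal component of $\tilde J$. This follows by testing with cutoffs in $\max_i|x_i|$ and differentiating in $r$. By \eqref{hyp2} we can choose $r$ so that also $\iint|g|^{s/(p-1)}\le CL$.

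Put $v_0=T_{C_1|t_0|}(\tilde u(t_0))$, with $C_1$ structural and so large that $|c(t_0)|\le C_1|t_0|/2$. Since $s>m$, we have for a sufficiently large $k=k(L)$
\[
\|v_0-\tilde u(t_0)\|_1+\|T_kg-g\|_1\le CL^{1-s}.
\]
Let $v$ and $h$ have data $(v_0,T_kg,G)$ and $(v_0,T_kg,0)$, and put $z=\tilde u-v$. By Lemma \ref{L1} and \eqref{hyp2} with $\ell=1$, for large $L$ we have
\begin{equation}\label{z}
\sup_t\|z(t)\|_1\le CL^{1-s}\le1,\qquad|\{|\nabla z|>\tfrac12\}\cap(D_r\times(-1,0))|\le\ve/3 .
\end{equation}
Moreover $\int_{-\ell}^0\int_{D_r}|z|^m\le C\ell$ for $1\le\ell\le|t_0|$. For $p\le2$ this is contained in \eqref{z}. For $p>2$ it follows from Lemma \ref{L1} and the Gagliardo--Nirenberg inequality, which give for $j\ge1$
\[
j^{p+\frac pn}|\{|z|>j,\ t>-\ell\}|\le C\int_{-\ell}^0\big(\|\nabla T_jz\|_p^p+\|z\|_1^p\big)\|z\|_1^{p/n}\,dt\le C(j+\ell).
\]

\emph{Step 3: removal of the right-hand side.} The data of $h$ are bounded in terms of $L$, so the energy inequality bounds $\|\nabla h\|_p$ in terms of $L$. By \eqref{Gsmall} and Lemma \ref{stab} with exponent $\sigma$, we can choose $\gamma,\delta$ so small that
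\[
\|\nabla(v-h)\|_\sigma\le1,\qquad|\{|\nabla(v-h)|>\tfrac12\}|\le\ve/3 .
\]
The function $v-h$ either vanishes on a face or has zero spatial mean, so $\|v-h\|_\sigma\le C$. Together with \eqref{um} and Step 2, this shows that $h$ satisfies \eqref{growth} with a structural $A$, independent of $\ve$ and $L$.

If $L\ge2L_0$, Lemma \ref{lip} gives $|\nabla h|\le K_0$ in $D_1\times(-1,0)$. Put $K=K_0+1$. The set in the statement lies in the union of the two sets of measure at most $\ve/3$ and, in the boundary case, the strip $|x_n|\le\beta$. The latter contributes at most $\ve/3$ for small $\gamma$. Undoing the dilation changes $\ve$ only by a dimensional factor.
\end{proof}

\section{Covering arguments}\label{s6}

We use a dyadic form of the level set method of \cite{CP,AM}. Fix $s\in(s_*,p)$ and $\ve>0$, and take $K,\gamma,\delta,L$ from Lemma \ref{local}. We remain free to decrease $\gamma,\delta$ and to increase $L$. Assume that $(\A,\Om)$ is $(\gamma,S_0)$-vanishing, and put
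\[
F=|\nabla u|+|\f|/\delta,\qquad F^*=\M(F^s)^{1/s},\qquad r_0=S_0/R .
\]
Given $\la>0$, tile $\R^n\times(-\infty,T)$ by nested dyadic boxes
\[
P=(x+Q_r)\times(t-\la^{2-p}r^2,t),\qquad r=2^{-j}r_0,\quad j\ge0 .
\]
Those with $j=0$ are the \emph{top} boxes. Call $P$ \emph{heavy} if, for some $\ell\in[1,L]$, the mean of $F^s$ over $B_{Rr}(x)\times(t-\ell\la^{2-p}r^2,t)$ exceeds $\la^s$.

\begin{lemma}\label{cover}
The maximal heavy boxes are disjoint, lie in $\{F^*>\la\}$, and cover $\{|\nabla u|>K\la\}$ up to a null set. Each of them that is not a top box satisfies
\begin{equation}\label{dens}
|P\cap\{|\nabla u|>K\la\}|\le C(n)\ve|P| .
\end{equation}
\end{lemma}

\begin{proof}
The covering property follows from Lebesgue's differentiation theorem. For \eqref{dens}, rescale the parent of $P$, which is not heavy, by \eqref{scale} and apply Lemma \ref{local}.
\end{proof}

The top boxes must be treated without letting $\gamma$ depend on $\diam\Om/S_0$. We begin with a rough unweighted bound.

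\begin{lemma}\label{rough}
Let $s_*<s<p$, $a>s$ and $\Phi(t)=\min\{t^a,\La^{a-s}t^s\}$. If $\gamma$ is smaller than a structural constant, then
\[
\iint_{\Om_T}\Phi(|\nabla u|)\le C\iint_{\Om_T}\Phi(|\f|)+C' .
\]
Here $C$ is structural, and $C'$ depends also on upper bounds for $|\Om_T|$, $1/S_0$ and $\iint(|\nabla u|+|\f|)^s$. None of $\gamma,C,C'$ depends on $\La>0$.
\end{lemma}

\begin{proof}
Use Lemma \ref{cover}, and define $F^*$, with an exponent $\sigma\in(s_*,s)$ in place of $s$. Splitting $F$ at height $\La$ and using the maximal theorem in $L^{a/\sigma}$ and $L^{s/\sigma}$ gives
\begin{equation}\label{orl}
\iint\Phi(F^*)\le C\iint\Phi(F).
\end{equation}
Define $\la_0$ by $\la_0^{\sigma+2-p}|B_{S_0}|r_0^2=\iint F^\sigma$, noting that $\sigma+2-p>0$. For $\la>\la_0$ no top box is heavy, so $|\{|\nabla u|>K\la\}|\le C\ve|\{F^*>\la\}|$. Integration against $d\Phi(\la)$ yields
\[
\iint\Phi(|\nabla u|)\le K^a\la_0^a|\Om_T|+CK^a\ve\iint\Phi(|\nabla u|+|\f|/\delta).
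\]
The left side is finite. Choose $\ve$ small and absorb.
\end{proof}

\begin{lemma}\label{large}
Let $s_*<s<p$, and let $(\A,\Om)$ be $(\gamma,R)$-vanishing with $\gamma$ smaller than a structural constant. For $M,\ve>0$ there are $\delta$ and $L$, depending on these, the structure and $\diam\Om$, such that
\[
\int_{-\ell}^0\int_\Om(|\nabla u|+|\f|/\delta)^s\le M\ell\qquad(1\le\ell\le L)
\]
implies $|\{|\nabla u|>1\}\cap(\Om\times(-1,0))|\le\ve$.
\end{lemma}

\begin{proof}
Let $L\geq 4$, and choose $t_0\in(-L,-L/2)$ with $\|\nabla u(t_0)\|_s^s\le2M$. Let $v$ solve the equation of $u$ in $\Om\times(t_0,0)$ with zero initial and lateral values. We claim that, for $\delta$ small in terms of $L$,
\begin{equation}\label{vsmall}
\iint|\nabla v|^s\le1/L .
\end{equation}
If not, shorten the interval so that equality holds. Take $\La>1$, and let $\delta$ be so small that $\iint|\f|^s\le\La^{s-p-1}$. Let $H$ be the function of Lemma \ref{KL} for $v$, with $\sigma<s$. Lemma \ref{rough} with $a=p+1$ and \eqref{orl} give $\iint\Phi(H)\le C_L$, with $C_L$ independent of $\La$. Hence
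\[
\La\iint_{\{H>\La\}}H^{p-1}\le\La^{p-s}\iint_{\{H>\La\}}H^s\le\frac{C_L}\La,\qquad\iint_{\{H\le\La\}}|\f|^p\le\frac1\La .
\]
Lemma \ref{KL} and H\"older's inequality now give $\iint|\nabla v|^s\le C_L\La^{-s/p}$. For large $\La$ this is a contradiction, and \eqref{vsmall} follows.

In the rest of the proof $C$ is independent of $L$. Put $z=u-v$. Since $\|z(t_0)\|_1\le C$, Lemma \ref{L1} gives $\iint_{\{|z|<1\}}\D\le C$. So there is $t_1\in(-L/2,-L/4)$ with
\[
\int_{\{|z(t_1)|<1\}}\D(x,t_1)\,dx\le C/L,\qquad\|\nabla u(t_1)\|_s+\|\nabla v(t_1)\|_s\le C .
\]
By Poincar\'e's inequality and \eqref{mono}, $\|T_1z(t_1)\|_1\le C\theta+C_\theta L^{-1/p}$. Since $\|z(t_1)\|_s\le C$ with $s>1$, it follows that $\|z(t_1)\|_1\to0$ uniformly as $L\to\infty$. Apply Lemma \ref{L1} again, starting from $t_1$, and combine \eqref{meas} with \eqref{vsmall}.
\end{proof}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T3}(i)}\label{s7}

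\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{weights}, choose $s\in(s_*,\min\{p,q\})$ such that $\M$ is bounded on $L^{q/s}_w$. Assume first that $w$ and $\f$ are bounded. Lemma \ref{rough} with $a=q$ and $\La\to\infty$ shows that $\nabla u\in L^q_w$.

Let $\ve>0$. Consider a heavy top box $P$ that meets $\Om_T$, and rescale it by \eqref{scale} to $Q_1\times(-1,0)$. The rescaled domain and $Q_1$ lie in a ball $B$ of radius $\diam\Om/r_0+\sqrt n$. Let $M=\ve^{-s}|B|$, and choose $\delta,L$ so that both Lemma \ref{local} and Lemma \ref{large} apply. This choice does not depend on $\la$ or $P$.

If the hypothesis of Lemma \ref{large} holds, then $P$ satisfies \eqref{dens}. If it fails, the rescaled $F^s$ has mean greater than $\ve^{-s}$ on some $B\times(-\ell,0)$, so $P\subset\{F^*>\la/\ve\}$. Summing over the maximal heavy boxes and using Lemma \ref{weights}, we obtain
\begin{equation}\label{good}
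w(\{|\nabla u|>K\la\})\le C\ve^\nu w(\{F^*>\la\})+w(\{F^*>\la/\ve\})\qquad(\la>0).
\end{equation}
Multiply by $q\la^{q-1}$, integrate, and use the weighted maximal inequality:
\[
\iint|\nabla u|^qw\le CK^q(\ve^\nu+\ve^q)\iint\big(|\nabla u|^q+\delta^{-q}|\f|^q\big)w .
\]
Here $C,K,\nu$ depend only on the structure and on $[w]_{q/s_*}$. Fix $\ve$ so that the first term can be absorbed. This determines $\gamma$, and only $\delta$ and $L$ depend on $\diam\Om/S_0$.

In general, apply this estimate to $\min\{w,j\}$ and $\f\chi_{\{|\f|\le j\}}$. The gradients of the corresponding solutions converge to $\nabla u$ in $L^p$, by the energy inequality and \eqref{mono}. Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Every cylinder or box used in deriving \eqref{good} has $|I|/\rho^2=c\la^{2-p}$, where $c$ ranges over a compact subset of $(0,\infty)$ independent of $\la$. So there is $\la_1$ such that for $\la\ge\la_1$ all of them are flat if $p>2$, and long if $p<2$. For these $\la$, \eqref{good} holds with $\M_{\mathcal F}$ in place of $\M$. The levels $\la<\la_1$ contribute at most $(K\la_1)^qw(\Om_T)$. The rest of the proof is unchanged.
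\end{proof}

\section{Proof of Theorem \ref{T2} and Theorem \ref{T3}(ii)}\label{s8}

In this section $p\ne2$ and $\A(\xi)=|\xi|^{p-2}\xi$. We denote by $M$ the spatial Hardy--Littlewood maximal operator over cubes.

\begin{lemma}\label{plane}
Let $m<\sigma\le q_p$. There is no constant $C$ such that
\begin{equation}\label{ell}
\int|\nabla U|^\sigma\le C\int F^\sigma,\qquad F=|\A(\nabla U)-\nabla^\perp V|^{\frac1{p-1}},
\end{equation}
for all compactly supported Lipschitz functions $U,V$ on $\R^2$.
\end{lemma}

\begin{proof}
Schikorra \cite[Theorem 1.3 and the comment after it]{Sch} proves this for
\[
m<\sigma<\sup_{b>0}\Big(\frac{p-1}{1+b^{p-1}}+\frac b{1+b}\Big).
\]
For $s=q_p$, one value of $b$ gives equality in both parts of \eqref{b}. For this $b$ the two fractions equal $\frac{s(s-1)}{2s-p}$ and $\frac{s(s-p+1)}{2s-p}$, whose sum is $s$. This covers $\sigma<q_p$.

Suppose that \eqref{ell} holds for $\sigma=q_p$. We follow Lewis \cite{Le}. Let $H=M|\nabla U|+(M|\nabla V|)^{1/(p-1)}$. On $\{H\le\la\}$, whose complement is bounded, $U$ and $V$ have Lipschitz constants $C\la$ and $C\la^{p-1}$. Applying \eqref{ell} to their Lipschitz extensions gives
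\[
\int_{\{H\le\la\}}|\nabla U|^\sigma\le C\int_{\{H\le\la\}}F^\sigma+C\la^\sigma|\{H>\la\}| .
\]
Multiply by $\beta\la^{-1-\beta}$, with $\beta>0$ small, and integrate:
\[
\int H^{-\beta}|\nabla U|^\sigma\le C\int F^{\sigma-\beta}+C\beta\int H^{\sigma-\beta}.
\]
We also have $|\nabla U|^{\sigma-\beta}\le(\theta H)^{-\beta}|\nabla U|^\sigma+(\theta H)^{\sigma-\beta}$ and $\int H^{\sigma-\beta}\le C\int(|\nabla U|+F)^{\sigma-\beta}$. Taking $\theta$ and then $\beta$ small yields \eqref{ell} with exponent $\sigma-\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\sigma=\min\{q,q_p\}$. Choose cubes $Q^j\Subset\Om$ with disjoint doubles, and define $\la_j$ by $\la_j^q|Q^j|=\sqrt j$.

Fill the $(x_1,x_2)$-section of $Q^j$ with $k^2$ rescaled copies of a pair violating \eqref{ell} with $C=2j$. This gives functions $U^k,V^k$ of size $O(1/k)$. With a cutoff $\chi\ge0$ in the remaining variables, consider $\chi U^k$ and the divergence-free field $\chi^{p-1}(\nabla^\perp V^k,0)$. Since $\nabla(\chi U^k)=\chi\nabla U^k+O(1/k)$, after normalisation we obtain for large $k$ a Lipschitz function $U_j$ and a bounded divergence-free field $J_j$, both supported in $\overline{Q^j}$, with
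\[
\fint_{Q^j}|\nabla U_j|^\sigma=1,\qquad\fint_{Q^j}F_j^\sigma\le\frac1j,\qquad\la_j\|U_j\|_\infty\le\frac1j,
\qquad F_j:=|\A(\nabla U_j)-J_j|^{\frac1{p-1}} .
\]

If $q\le q_p$, let $w=1$. Otherwise choose $q/r<\sigma_0<\sigma$ and put
\[
w(x)=\Big(M\big(1+\textstyle\sum_iF_i^{\sigma_0}\big)(x)\Big)^{-(q-\sigma)/\sigma_0}.
\]
Since $q-\sigma<\sigma_0(r-1)$, the Coifman--Rochberg theorem \cite{CR} gives $w^{-1/(r-1)}\in A_1(\R^n)$. Hence $w\in A_r$. Also $w\le\min\{1,F_j^{\sigma-q}\}$.

If a cube meets both $Q^j$ and $Q^i$, $i\ne j$, then its fivefold dilate contains $Q^i$. So the terms with $i\ne j$ contribute at most $5^n$ to the maximal function on $Q^j$. The maximal theorem in $L^{\sigma/\sigma_0}$ then gives $\fint_{Q^j}w^{-\sigma/(q-\sigma)}\le C$. Using H\"older's inequality, we have in both cases
\[
\int|\nabla U_j|^qw\ge c|Q^j|,\qquad\int F_j^qw\le|Q^j|/j .
\]
The function $u_j=\la_j(t+T)U_j(x)$ solves \eqref{main} with
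\[
|\f_j|^{p-2}\f_j=\la_je_1\int_{-\infty}^{x_1}U_j\,dy_1+(\la_j(t+T))^{p-1}\big(J_j-\A(\nabla U_j)\big).
\]
Thus $|\f_j|\le C\la_jF_j+Cj^{-1/(p-1)}$, and \eqref{fail} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Assume $0\in\Om$. For a compactly supported field $Y(x,t)$, the function $u=\dv Y$ solves the equation in \eqref{main} with $|\f|^{p-2}\f=Y_t-\A(\nabla u)$. We choose $Y$ so that $\nabla u(0,0)\ne0$ and $\f$ is H\"older continuous.

If $p>2$, take
\[
Y=\zeta(x)\Big(\tfrac12x_1^2\chi(t)+\int_{-\infty}^t|\chi|^{p-2}\chi\Big)e_1,
\]
where $\zeta,\chi\in C_c^\infty$, $\zeta=1$ near $0$, $\chi(0)=1$ and $\int|\chi|^{p-2}\chi=0$. Then $\f(0,t)=0$ for all $t$.

If $p<2$, take $\psi\in C_c^\infty(\R^n)$ with $\int\psi=0$, $\nabla\psi(0)\neq0$ and $\A(\nabla\psi)$ smooth. One may use a translate of a radial function whose radial derivative is a combination of two disjoint bumps of the form $\exp(-1/((\varrho-a_1)(a_2-\varrho)))$. Write $\psi=\dv Y_0$ with $Y_0\in C_c^\infty$, and put $Y=\chi(t)(Y_0+t\A(\nabla\psi))$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then $\f(x,0)=0$ for all $x$.

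Let $w=(|x|+|t|^{1/2})^{-\alpha}$, with $\alpha=n$ if $p>2$ and $\alpha=2$ if $p<2$. Since $\alpha<n+2$, this is an $A_1$ weight for standard cylinders. Put $\tau=\la^{2-p}\rho^2$, $\eta=\la^{-|p-2|/2}$ and
\[
u_\la=\la\rho\,u(x/\rho,t/\tau),\qquad\f_\la=\la\f(x/\rho,t/\tau).
\]
A change of variables gives $\iint|\nabla u_\la|^qw=\omega\iint|\nabla u|^qw_\eta$ and $\iint|\f_\la|^qw=\omega\iint|\f|^qw_\eta$, where
\[
\begin{cases}
\omega=\la^q\tau,\quad w_\eta=(|x|+\eta|t|^{1/2})^{-n}&\text{if }p>2,\\
\omega=\la^q\rho^n,\quad w_\eta=(\eta|x|+|t|^{1/2})^{-2}&\text{if }p<2.
\end{cases}
\]
As $\la\to\infty$, $w_\eta$ increases to $|x|^{-n}$ or $|t|^{-1}$ respectively. Hence $X_\la:=\iint|\nabla u|^qw_\eta\to\infty$, while $\iint|\f|^qw_\eta$ stays bounded.

Choose $\rho$ so that $\omega=X_\la^{-1/2}$. Since $q>\max\{p-2,n(2-p)/2\}$, both $\rho$ and $\tau$ tend to zero. So $u_\la$ is supported in $\Om_T$ for large $\la$, and \eqref{fail} follows.
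\end{proof}

\end{document}
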